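# Non-nef loci over Dedekind schemes: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Iwane's theorem that the non-nef locus equals the restricted base locus for mildly singular projective schemes over a Dedekind scheme of characteristic zero. Graded Nakayama and duality for a finite map replace the global theory of test ideals in mixed characteristic.

## 1. Introduction

Let $S$ be a Dedekind scheme of characteristic zero; such a scheme is excellent. Let $f\colon X\to S$ be projective and surjective, with $X$ normal and integral.

**Theorem (Iwane [Iw]).** *Suppose that every non-closed point of $X$ is either*

1. *of equal characteristic zero and of klt type, or*
2. *of mixed characteristic and of BCM-regular type.*

*Then $\operatorname{NNef}(D/S)=\mathbf B_-(D/S)$ for every $\mathbb R$-Cartier $\mathbb R$-divisor $D$ on $X$.*

**Previous results.** Boucksom, Broustet and Pacienza conjectured this equality for normal projective varieties. In characteristic zero, Nakayama proved it for smooth varieties (see also [ELMNP]), and Cacciola and Di Biagio [CD] for varieties of klt type. In characteristic $p$, the smooth case is due to Mustață, and the strongly $F$-regular case to Sato and Murayama. Hacon, Lamarche and Schwede [HLS] treated regular schemes over a complete local base of mixed characteristic.

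The only proof of the full theorem known to me is Iwane's; I have not been able to search the later literature. It uses the test ideal sheaves of [B+2], their global generation, and their comparison with multiplier ideals and with the BCM test ideals of completed local rings.

**What is new.** The statement is unchanged. The new step is Lemma 1: on projective space, global linear functionals on the absolute integral closure $\mathcal O^+$ detect top local cohomology at every point of the closed fibre, closed or not.

This lets us write down the required section. A root $t$ of a section of small order at $x$, adjusted by the boundary, does not kill the socle class at $x$. Some global functional $\lambda$ detects this. By finite duality, $\lambda\circ t$ is a global section that does not vanish at $x$.

The proof uses no result of [Iw], [B+2] or [HLS]. It also dispenses with these ingredients of [Iw]:

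- asymptotic test ideals and augmented base loci;
- Izumi's theorem for singular rings;
- the theorem that a family of perfectoid big Cohen–Macaulay algebras is dominated by a single one;
- the relative Fujita–Zariski theorem.

The deep inputs that remain also underlie the earlier proof. They are Bhatt's Cohen–Macaulayness theorem and, in equal characteristic zero, resolution and Kawamata–Viehweg vanishing.

**Borrowed ideas.** Seeking one twist that works for all multiples of a divisor is the standard strategy [ELMNP], and our characteristic zero case follows [CD]. Lemma 2 is Gabber's trick (see [And], [CLMST]), also used in [Iw]; we prove the case we need. Lemma 3 is a weak form of Zariski's theorem on finite base loci. Local cohomology of section rings was applied to global generation by K. Smith, and in mixed characteristic in [B+1] and [HLS].

## 2. Definitions and quoted results

### The two loci

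Call $A$ *admissible* if it is an $f$-ample $\mathbb R$-Cartier divisor and $D+A$ is a $\mathbb Q$-Cartier $\mathbb Q$-divisor. Writing $\mathbf B(\,\cdot\,/S)$ for the relative stable base locus,
$$\mathbf B_-(D/S)=\bigcup_{A\text{ admissible}}\mathbf B(D+A/S).$$

Let $v$ be a divisorial valuation with centre $c(v)\in X$, and let $M$ be an $f$-big $\mathbb Q$-Cartier divisor. Then $v_{\rm num}(M/S)$ is the infimum of $v(G)$ over effective $\mathbb Q$-Cartier divisors $G$ that are defined, and numerically equivalent to $M$, over some neighbourhood of $f(c(v))$.

If $D$ is not pseudo-effective on the generic fibre, then $\operatorname{NNef}(D/S)=X$. Otherwise, $\operatorname{NNef}(D/S)$ is the union of the closures $\overline{\{c(v)\}}$ over those $v$ with $v_{\rm num}(D+A/S)>0$ for some admissible $A$. In [Iw], $v_{\rm num}$ is extended continuously to real big classes and all ample $A$ are allowed. By density, this gives the same set.

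### The singularities

Conditions (1) and (2) provide a $\mathbb Q$-divisor $\Delta_x\ge0$ on $\operatorname{Spec}\mathcal O_{X,x}$ with $K+\Delta_x$ $\mathbb Q$-Cartier, where $K$ is a canonical divisor. In case (1), the pair is klt.

In case (2), let $(R,\mathfrak m)$ be the completion of $\mathcal O_{X,x}$, let $d=\dim R$, and let $R^+$ be its absolute integral closure. Choose $K\geq 0$ and write $r(K+\Delta_x)=\operatorname{div}u$. BCM-regularity means that
$$H^d_{\mathfrak m}(R(K))\xrightarrow{\ u^{1/r}\ }H^d_{\mathfrak m}(R^+)\longrightarrow H^d_{\mathfrak m}(C)\tag{2.1}$$
is injective for every perfectoid big Cohen–Macaulay $R^+$-algebra $C$. The choices do not matter [MS, §6].

### Quoted results

We use Bhatt's theorem in its local and graded forms.

**(B1)** [Bha, Cor. 5.17]. If $R$ is a complete Noetherian local domain of mixed characteristic $(0,p)$, then every system of parameters $p,z_2,\dots,z_d$ is a regular sequence on $R^+$.

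**(B2)** [Bha, §6], [B+1, §5]. Let $V$ be a complete DVR of mixed characteristic with uniformizer $\pi$, and let $\mathbb P=\operatorname{Proj}V[T_0,\dots,T_n]$. Let $\mathcal O^+$ be the integral closure of $\mathcal O_{\mathbb P}$ in an algebraic closure of its function field, and put
$$B=\bigoplus_{i\ge0}H^0(\mathbb P,\mathcal O^+(i)).$$
Then $H^j_{(\pi,T)}(B)=0$ for $j<n+2$. Equivalently, the Koszul complex of $\pi,T_0,\dots,T_n$ on $B$ has no higher homology.

We need the following standard facts about completion.

**(C)** If a system of parameters of a Noetherian local ring $(R,\mathfrak m)$ is a regular sequence on an $R$-algebra, then the $\mathfrak m$-adic completion of that algebra is balanced big Cohen–Macaulay [BH, Cor. 8.5.3].

If $C_0$ is a $p$-torsion-free ring containing $\varpi$ with $\varpi^p=p$, and Frobenius $C_0/\varpi\to C_0/p$ is bijective, then its $p$-adic completion is perfectoid [BMS, Lemma 3.10]. So is its completion along any finitely generated ideal containing $p$ [ČS, Prop. 2.1.11].

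For excellent $\mathbb Q$-schemes we use log resolutions [Tem] and two further facts.

**(O)** Let $y$ be a point of a regular scheme $Y$, and let $F$ be a prime divisor over $\operatorname{Spec}\mathcal O_{Y,y}$ with log discrepancy $a_Y(F)$. Then $\operatorname{ord}_F\le a_Y(F)\operatorname{ord}_y$ on $\mathcal O_{Y,y}$. See [Laz, Prop. 9.5.13] and [JM, Prop. 5.10].

**(N)** (Nadel vanishing.) Let $X$ be normal, integral, projective and flat over a field or DVR containing $\mathbb Q$. Let $\Delta\ge0$ with $K_X+\Delta$ $\mathbb Q$-Cartier. Let $L,M$ be Cartier divisors, and let $\mathfrak b\neq0$ be the base ideal of $mL$. If $M-L-(K_X+\Delta)$ is ample, then
$$H^i\bigl(X,\mathcal J(X,\Delta,\mathfrak b^{1/m})\otimes\mathcal O_X(M)\bigr)=0\qquad(i>0).$$
As usual, this is Kawamata–Viehweg vanishing [Mur, Thm. A] on a log resolution, applied over $X$ and over the base.

**Conventions.** We write $H^d_y(\mathcal F)$ for $H^d_{\mathfrak m_y}(\mathcal F_y)$. A Cartier divisor is *generated at $x$* if it has a global section that does not vanish at $x$.

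## 3. Three lemmas

**Lemma 1.** *In the setting of* (B2)*, let $y$ be any point of the closed fibre of $\mathbb P$, and let $d=\dim\mathcal O_{\mathbb P,y}$. For each nonzero $\xi\in H^d_y(\mathcal O^+)$, there is a global $\mathcal O_{\mathbb P}$-linear map $\lambda\colon\mathcal O^+\to\mathcal O_{\mathbb P}$ with $\lambda(\xi)\ne0$.*

*Proof.* Put $P=V[T_0,\dots,T_n]$ and $k=V/\pi$. Lift a homogeneous $k$-basis of $B/(\pi,T)B$ to homogeneous elements of $B$, of degrees $a_\alpha\ge0$. They define a graded map
$$\phi\colon\bigoplus_\alpha P(-a_\alpha)\longrightarrow B.$$

By (B2), $\operatorname{Tor}_1^{k[T]}(B/\pi B,k)=0$. Graded Nakayama holds for all non-negatively graded modules. Applied first to the cokernel and then to the kernel, it shows that $\phi$ is bijective modulo $\pi$. Both sides are $\pi$-torsion-free, so $\phi$ is bijective modulo every $\pi^N$.

The coordinates of the inverses are compatible graded maps $B\to P(-a_\alpha)/\pi^N$. Each graded piece of $P$ is $\pi$-adically complete, so they lift to graded $P$-linear maps $B\to P(-a_\alpha)$. Sheafifying gives maps $\lambda_\alpha\colon\mathcal O^+\to\mathcal O_{\mathbb P}(-a_\alpha)$ that induce isomorphisms
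$$\mathcal O^+/\pi^N\;\cong\;\bigoplus_\alpha\mathcal O_{\mathbb P}(-a_\alpha)/\pi^N\qquad(N\ge1).$$

The functor $H^d_y$ is the tensor product of the stalk with $H^d_y(\mathcal O_{\mathbb P})$. Every element of this last module is killed by a power of $\pi$, because $\pi\in\mathfrak m_y$. Hence the $\lambda_\alpha$ induce an isomorphism
$$H^d_y(\mathcal O^+)\cong\bigoplus_\alpha H^d_y(\mathcal O_{\mathbb P}(-a_\alpha)).$$
Choose $\alpha$ with $\lambda_\alpha(\xi)\ne0$ and $i$ with $T_i(y)\neq0$. Then $\lambda=T_i^{a_\alpha}\lambda_\alpha$ works. ∎

**Lemma 2.** *Let $(R,\mathfrak m)$ be as in* (B1)*. Let $v\colon R^+\to[0,\infty]$ be a valuation that is positive on $\mathfrak m$; it may be infinite on nonzero elements. Suppose that $\xi\in H^d_{\mathfrak m}(R^+)$ is killed by elements $c_1,c_2,\ldots\in R^+$ with $v(c_j)\to0$. Then $\xi$ maps to zero in $H^d_{\mathfrak m}(C)$ for some perfectoid big Cohen–Macaulay $R^+$-algebra $C$.*

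*Proof.* Choose a system of parameters $z_1=p,z_2,\dots,z_d$. Put
$$c=(c_j)_j,\qquad C_0=\Bigl(\prod_jR^+\Bigr)[1/c],$$
with $R^+$ acting diagonally.

If $(z)C_0=C_0$, then $c^N\in(z)\prod_jR^+$ for some $N\geq1$. This gives $Nv(c_j)\ge\min_i v(z_i)>0$ for all $j$, which is impossible. So $(z)C_0\ne C_0$. By (B1) and the exactness of products and localization, $z$ is a regular sequence on $C_0$.

Frobenius $R^+/p^{1/p}\to R^+/p$ is bijective, and this property passes to products and localizations. By (C), the $\mathfrak m$-adic completion $C$ of $C_0$ is perfectoid and big Cohen–Macaulay.

Write $\xi=[w/(z_1\cdots z_d)^e]$ and $I=(z_1^e,\dots,z_d^e)$. Since $z$ is regular on $R^+$, the equation $c_j\xi=0$ says that $c_jw\in IR^+$. Thus $cw\in I\prod_jR^+$. Hence $w\in IC$, and $\xi$ maps to zero. ∎

**Lemma 3.** *Let $X$ be projective over a Noetherian ring $V$. Let $L$ be a Cartier divisor, and let $x$ be a closed point that is isolated in $\operatorname{Bs}|L|$. Then there is a Cartier divisor $E$ such that $kL+E$ is generated at $x$ for all $k\ge1$.*

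*Proof.* Let $\mathfrak b$ be the base ideal of $L$. Generators of $H^0(X,L)$ make $\bigoplus_{k\geq0}\mathfrak b^k(kL)$ a quotient of $\mathcal O_X[T_1,\dots,T_N]$. It is therefore a coherent sheaf on $X\times\mathbb A^N$, which is projective over $V[T_1,\dots,T_N]$.

Serre vanishing on this scheme gives one ample $E$ on $X$ with $H^1(X,\mathfrak b^k(kL+E))=0$ for all $k$. So every section of $kL+E$ on the subscheme defined by $\mathfrak b^k$ lifts to $X$. Since $x$ is isolated in that subscheme, one such section does not vanish at $x$. ∎

## 4. A uniform twist

In this section, $V$ is a field or a DVR of characteristic zero, and $X$ is normal, integral, projective and flat over $V$. For a $\mathbb Q$-Cartier divisor $L$, put
$$v\|L\|=\inf\{v(G):0\le G\sim_{\mathbb Q}L\}.$$

**Proposition 4.** *Let $x$ be a point of the closed fibre that satisfies* (1) *or* (2) *and is not the generic point of $X$. There is a Cartier divisor $E$ with the following property. If $L$ is Cartier and $v\|L\|=0$ for every divisorial valuation $v$ centred at $x$, then $L+E$ is generated at $x$.*

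*Proof.* **Choice of $E$.** Let $n$ be the relative dimension. In a projective embedding of $X$, choose $n+1$ forms of equal degree with no common zero on the closed fibre, and lift them to $V$. They define a finite surjection
$$g\colon X\to\mathbb P=\mathbb P^n_V.$$

Let $K\ge0$ be its ramification divisor, so that the trace identifies $g_*\mathcal O_X(K)$ with $\mathcal Hom(g_*\mathcal O_X,\mathcal O_{\mathbb P})$. If $H$ is the pullback of a hyperplane, then $K_X=K-(n+1)H$ is a canonical divisor. In particular, $K$ is a canonical divisor on $\operatorname{Spec}\mathcal O_{X,x}$.

Write $r(K+\Delta_x)=\operatorname{div}u$ on this local scheme. On $X$, the negative part of $\frac1r\operatorname{div}u-K$ misses $x$. We can therefore choose an effective Cartier divisor $E$ missing $x$ such that
$$\Delta:=\tfrac1r\operatorname{div}u-K+E\ \ge\ 0.\tag{4.1}$$
Then $\Delta$ extends $\Delta_x$, and $E\sim_{\mathbb Q}K_X+\Delta+(n+1)H$.

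Let $L$ be as in the statement. Replacing it by a linearly equivalent divisor, we may assume that its support misses $x$.

**Mixed characteristic.** Let $(R,\mathfrak m)$ be the completion of $\mathcal O_{X,x}$, and let $d=\dim R$.

*Step 1: a root that does not kill the socle.* Fix a divisorial valuation $v$ centred at $x$, for instance one from the normalized blow-up of $\overline{\{x\}}$. The local map $R\to\widehat{\mathcal O_v}$ extends to absolute integral closures. So $v$ extends to $R^+$ as required in Lemma 2.

By hypothesis, there are nonzero rational functions $s_j$ and integers $m_j\geq1$ with
$$\operatorname{div}s_j+m_jL\ge0,\qquad v(s_j)/m_j\to0.$$
Each $s_j$ is regular at $x$.

Choose $0\ne\eta\in H^d_x(\mathcal O_X(K))=H^d_{\mathfrak m}(R(K))$ with $\mathfrak m\eta=0$. By (2.1), the class $u^{1/r}\eta$ survives in every perfectoid big Cohen–Macaulay $R^+$-algebra. By Lemma 2, it is not killed by all the elements $s_j^{1/m_j}$. So for some $(s,m)=(s_j,m_j)$,
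$$t:=s^{1/m}u^{1/r}\quad\text{satisfies}\quad t\eta\ne0\ \text{ in }H^d_{\mathfrak m}(R^+).\tag{4.2}$$

*Step 2: completing the base.* Since $V$ is excellent, $X_{\widehat V}$ is normal. Replace $X$ by the connected component of $X_{\widehat V}$ containing $x$, and pull back $g$, the divisors and the functions. This does not change $R$, and it preserves (4.1), (4.2) and the description of $K$. Generation at $x$ descends by flat base change. So we may assume that $V$ is complete.

*Step 3: the section.* Form $\mathcal O^+$ using the algebraic closure of the function field of $X$ inside $\operatorname{Frac}R^+$. Put $\mathcal F=\mathcal O_X(K-E-L)$. For a nonzero local section $w$ of $\mathcal F$, equation (4.1) gives
$$\operatorname{div}w+\tfrac1m\operatorname{div}s+\tfrac1r\operatorname{div}u\ \ge\ (E+L-K)-L+(K+\Delta-E)=\Delta\ge0.$$
Thus $(tw)^{mr}$ is regular, and multiplication by $t$ defines a global map
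$$t\colon g_*\mathcal F\to\mathcal O^+.$$

Let $y=g(x)$. By going-down, $\dim\mathcal O_{\mathbb P,y}=d$. Since $\mathcal F_x=\mathcal O_X(K)_x$, we may regard $\eta$ as an element of the $x$-summand of
$$H^d_y(g_*\mathcal F)=\bigoplus_{g(x')=y}H^d_{x'}(\mathcal F).$$
Its image $t\eta\in H^d_y(\mathcal O^+)$ is nonzero, because the inclusion $\mathcal O^+_y\subset R^+$ sends it to the class in (4.2). Lemma 1 gives $\lambda\colon\mathcal O^+\to\mathcal O_{\mathbb P}$ with $\lambda(t\eta)\ne0$.

By finite duality and normality,
$$\operatorname{Hom}_{\mathbb P}(g_*\mathcal F,\mathcal O_{\mathbb P})=\operatorname{Hom}_X(\mathcal F,\mathcal O_X(K))=H^0(X,L+E).$$
So $\lambda\circ t$ has the form $w\mapsto\operatorname{Tr}(\sigma w)$ for some $\sigma\in H^0(X,L+E)$. Since $\lambda(t\eta)\neq0$, we have $\sigma\eta\ne0$. But $\mathfrak m_x\eta=0$, so $\sigma$ does not vanish at $x$.

**Equal characteristic zero.** Here $V\supset\mathbb Q$, because $x$ lies in the closed fibre. Take a log resolution $\mu\colon Y\to X$ of $(X,\Delta)$, and write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. The pair is klt at $x$. So for some $0<\delta\le1$, all components of $\Delta_Y$ meeting $\mu^{-1}(x)$ have coefficient at most $1-\delta$.

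Let $\mathfrak b_m$ be the base ideal of $mL$. When $\mathfrak b_m\neq0$, let $U_m\subset Y$ be the open set on which $(Y,\Delta_Y,(\mathfrak b_m\mathcal O_Y)^{1/m})$ has positive log discrepancies. Since $\mathfrak b_m^k\subset\mathfrak b_{km}$, we have $U_m\subset U_{km}$.

For $y\in\mu^{-1}(x)$, the valuation $\operatorname{ord}_y$ is divisorial and centred at $x$. Hence $\operatorname{ord}_y(\mathfrak b_m)<\delta m$ for some $m$. For every prime divisor $F$ over $\operatorname{Spec}\mathcal O_{Y,y}$, we then have
$$\tfrac1m\operatorname{ord}_F(\mathfrak b_m)<\delta\,a_Y(F)\le a_Y(F)-\operatorname{ord}_F(\Delta_Y).$$
The first inequality follows from (O). The second holds because $(Y,\operatorname{Supp}\Delta_Y)$ is log canonical. Thus $y\in U_m$.

By quasi-compactness, a single $U_m$ contains $\mu^{-1}(x)$. Since $\mu$ is proper, the ideal $\mathcal J=\mathcal J(X,\Delta,\mathfrak b_m^{1/m})$ is trivial at $x$.

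Now $E-iH-(K_X+\Delta)\sim_{\mathbb Q}(n+1-i)H$, so (N) gives
$$H^i(X,\mathcal J(L+E-iH))=0\qquad(1\le i\le n).$$
Therefore $g_*(\mathcal J(L+E))$ is $0$-regular on $\mathbb P^n_V$, and hence globally generated. As $g$ is finite, $\mathcal J(L+E)$ is globally generated too. So $L+E$ is generated at $x$. ∎

## 5. Proof of the theorem

Suppose that $x\notin\mathbf B_-(D/S)$. For every admissible $A$, some multiple of $D+A$ has a section, over a neighbourhood of $f(x)$, that does not vanish at $x$. Hence $D$ is pseudo-effective on the generic fibre, and $v_{\rm num}(D+A/S)=0$ whenever $x\in\overline{\{c(v)\}}$. So $x\notin\operatorname{NNef}(D/S)$.

Conversely, suppose that $x\notin\operatorname{NNef}(D/S)$, and let $A$ be admissible. We must show that $x\notin\mathbf B(D+A/S)$. Choose an $f$-ample $\mathbb Q$-Cartier divisor $A'$ such that $A-2A'$ is $f$-ample. Put
$$L=D+A-A',\qquad V=\mathcal O_{S,f(x)}.$$
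It suffices to prove:

$(*)$ *There is a Cartier divisor $E$ on $X_V$ such that $kL+E$ is generated at $x$ for all sufficiently divisible $k$.*

Indeed, $kA'-E$ is globally generated on $X_V$ for large divisible $k$. Then $k(D+A)=(kL+E)+(kA'-E)$ is generated at $x$ on $X_V$. Sections on $X_V$ extend over a neighbourhood of $f(x)$, so $x\notin\mathbf B(D+A/S)$.

**The generic point.** The divisor $D$ is pseudo-effective on the generic fibre, so $L$ is big there. Thus $(*)$ holds with $E=0$.

**Other non-closed points.** Let $v$ be a divisorial valuation centred at $x$, and let $\varepsilon>0$. Since $A-2A'$ is admissible, $v_{\rm num}(L-A'/S)=0$. So over a neighbourhood of $f(x)$ there is an effective $\mathbb Q$-Cartier divisor $G\equiv L-A'$ with $v(G)<\varepsilon$.

The divisor $L-G\equiv A'$ is relatively ample. On $X_V$, it is therefore $\mathbb Q$-linearly equivalent to an effective divisor missing $x$. This shows that $v\|L\|<\varepsilon$ on $X_V$. Hence $v\|kL\|=0$ for all $k\geq1$, and Proposition 4 gives $(*)$.

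The two loci thus have the same non-closed points.

**Closed points.** The set $\operatorname{NNef}(D/S)$ is stable under specialization, so every proper generization of $x$ lies outside it. These generizations are non-closed. By the previous cases, they lie outside $\mathbf B_-(D/S)$, and hence outside $\mathbf B(L/S)$.

By Noetherianity, $\mathbf B(L/S)=\operatorname{Bs}|mL/S|$ for some $m$. On $X_V$, the point $x$ is therefore either outside $\operatorname{Bs}|mL|$ or isolated in it. In the first case, $(*)$ holds with $E=0$. In the second, it follows from Lemma 3 applied to $mL$. ∎
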